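\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\d{{\mathrm d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Analogue models for spatially curved FRW cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tuning the scattering length of a uniform Bose--Einstein condensate is known to
mimic a spatially flat FRW universe. We ask which curved universes can be reached
with the same spatially uniform control. We show that a condensate whose density
grows as the square of the distance from a wall reproduces a scalar field in an
open FRW universe, with no residual potential, in both (2+1) and (3+1)
dimensions. In (3+1) dimensions this covers the whole history of every open
universe with non-negative scalar curvature, including open inflation. We also
prove a converse. Among static or isotropically expanding condensates in (3+1)
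dimensions, the uniform and parabolic profiles are the only FRW models, in any
coordinates, and genuinely closed universes never occur. The parabolic profile
solves the Gross--Pitaevskii equation exactly, and we prove that its Bogoliubov
correlation functions converge to the cosmological ones far from the wall.
\end{abstract}
\maketitle

\section{Motivation}

Barcel\'o, Liberati and Visser~\cite{BLV} showed that a condensate at rest, with
its scattering length varied by a Feshbach resonance, gives an exact analogue of a
spatially flat FRW universe. An exploding medium can do the
same~\cite{BLV,FeFi,BLV2}. Spatial curvature has proved harder to obtain. There
have been two main approaches:
\begin{itemize}
\item One can use a relativistic fluid~\cite{Fagnocchi,Bilic}. Fagnocchi
\emph{et al.}~\cite{Fagnocchi} took this route after noting that, for a
nonrelativistic fluid, the problem looked difficult but was not excluded by any
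no-go theorem.

\item One can keep an ordinary condensate and shape its density.
Tolosa-Sime\'on \emph{et al.}~\cite{Tolosa} proposed the two-dimensional profiles
$n\propto(1+Kr^2/4)^2$, and this idea has reached the
laboratory~\cite{Viermann,Duchene}. These profiles give the correct sound rays. As
we shall see, however, the wave equation contains an extra inhomogeneous potential
of the same size as the curvature.
\end{itemize}
In (2+1) dimensions one can also curve the sample itself~\cite{Zhai}. We shall keep
the laboratory Euclidean, with $d=2$ or $3$ space dimensions.

The theory we wish to emulate is a free scalar field $\phi$ in the metric
\be
G=a(\eta)^2\left(-\d\eta^2+\gamma_K\right),
\ee
where $\gamma_K$ has constant curvature $K$. We allow a mass term $M^2(\eta)$,
which may include a coupling $\zeta R$ to the scalar curvature. In terms of
$\chi=a^{(d-1)/2}\phi$ the action is, up to normalization and boundary terms,
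\be
\frac12\int\d\eta\,\d V_K\left[\chi'^2-|\nabla\chi|^2_{\gamma_K}-W\chi^2\right],
\qquad
W(\eta)=a^2M^2-\frac{(a^{(d-1)/2})''}{a^{(d-1)/2}}.
\label{E:frw}
\ee
A condensate of density $n$ and velocity $\vec v$ instead provides the acoustic
action~\cite{BLV,BLV2}
\be
I=\frac m2\int\d t\,\d^dx\left[\frac1\kappa
(\partial_t\theta+\vec v\cdot\nabla\theta)^2-n|\nabla\theta|^2\right]
\label{E:acoustic}
\ee
for the fluctuation $\theta$ of the velocity potential. Here $m$ is the atomic
mass and $c_s^2=\kappa n$. In three dimensions $\kappa=4\pi\hbar^2\sigma/m^2$, with
$\sigma$ the scattering length. The background must be irrotational and obey the
continuity equation, and the Euler equation then fixes the trapping potential.
Unless stated otherwise, $\kappa=\kappa(t)>0$ is spatially uniform, and all
backgrounds are smooth with $n>0$.

We say that the condensate \emph{reproduces} the cosmological theory if a change
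of coordinates and a rescaling $\phi=F\theta$, with $F(t,\vec x)>0$, turn one
action into the other up to boundary terms. The two quantum theories are then the
same. The model is \emph{synchronous} if the slices of laboratory time are those
of cosmic time. Field rescalings are used in~\cite{Tolosa}, and were studied
generally by Hossenfelder and Zingg~\cite{HZ}. They normally generate a potential,
which Ref.~\cite{HZ} cancels by modifying the medium. We allow no such
modification. Which FRW universes can then be reproduced?

\section{Explosions and varying propagation speed}

The two routes of~\cite{BLV} can be treated together by a scaling
transformation, as in~\cite{FeFi,BLV2}. Call a flow \emph{isotropic} if the
coordinates
\be
\vec X=\frac{\vec x-\vec x_0(t)}{B(t)}
\ee
are comoving for some $B$ and $\vec x_0$. A medium at rest has $B=1$. The
continuity equation gives $n=B^{-d}u(\vec X)^2$, with $u>0$ an arbitrary profile.
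Introduce
\be
\d\eta=\kappa^{1/2}B^{-(d+2)/2}\,\d t,\qquad
b^2=\kappa^{-1/2}B^{(d-2)/2},\qquad
\gamma=\frac{\d\vec X^2}{u^2}.
\label{E:defs}
\ee
Then (\ref{E:acoustic}) becomes
\be
I=\frac m2\int\d\eta\,\d V_\gamma\;b^2u^d
\left[\theta'^2-|\nabla\theta|_\gamma^2\right].
\ee
Now set $\chi=b\,u^{d/2}\theta$ and integrate by parts:
\be
I=\frac m2\int\d\eta\,\d V_\gamma\left[\chi'^2-|\nabla\chi|_\gamma^2
-\left(P-\frac{b''}b\right)\chi^2\right],
\qquad P=\frac{\Delta_\gamma u^{d/2}}{u^{d/2}}.
\label{E:normal}
\ee
Since $\Delta_\gamma f=u^2\nabla^2f-(d-2)u\nabla u\cdot\nabla f$, we have
\be
P=\frac d2\left[u\nabla^2u-\frac{d-2}2|\nabla u|^2\right].
\label{E:P}
\ee
When $\gamma$ has constant curvature, that curvature is
\be
K=\frac2d\,u\nabla^2u-|\nabla u|^2.
\label{E:K}
\ee

Comparison with (\ref{E:frw}) shows that two things are needed. The metric
$\gamma$ must have constant curvature, and $P$ must be constant. The profiles
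$u=1+K\vec X^2/4$ of~\cite{Tolosa} pass the first test, but in $d=2$ they give
\be
P=K\left(1+K\vec X^2/4\right).
\label{E:residual}
\ee
This term is absent from~\cite{Tolosa} because $\nabla^2\sqrt n/\sqrt n$ is
dropped from the action for $\sqrt n\,\theta$. It is kept in~\cite{Schmidt}, which
then specializes to uniform density. The term is harmless at wavelengths much
shorter than the curvature radius. On the curvature scale it is as large as the
gradient term, however small the healing length may be.

\section{Open universes}

Take instead a parabolic density on the half-space $z>0$, where $z$ is one of the
comoving coordinates. With a suitable unit of length,
\be
u=z,\qquad \gamma=\frac{\d\vec X^2}{z^2},\qquad K=-1,\qquad
P=-\frac{d(d-2)}4 .
\ee
Now $\gamma$ is the whole of hyperbolic space, and $P$ is constant. It is classical
that a linear sound speed has hyperbolic geodesics for rays (see~\cite{Gibbons}),
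and that in one dimension it leads to a Klein--Gordon equation
(see~\cite{Grimshaw}). What matters here is that the full wave operator is
homogeneous and isotropic, for every ramp $\kappa(t)$.

For both $u=1$ and $u=z$ we can write $P=d(d-2)K/4$. The actions (\ref{E:frw})
and (\ref{E:normal}) therefore agree precisely when $b$ is a positive solution of
\be
b''=\left[\frac{d(d-2)}4K-W(\eta)\right]b .
\label{E:match}
\ee
Given such a solution we may keep the medium at rest and take
\be
\kappa=b^{-4},\qquad \d t=b^2\,\d\eta,\qquad
\phi=\frac{b\,u^{d/2}}{a^{(d-1)/2}}\;\theta .
\label{E:protocol}
\ee
For $d=3$, $K=0$ and $M=0$, the choice $b=a$ returns the law $c_s\propto a^{-2}$
of~\cite{BLV}. For $K=-1$ there are two cases.
\begin{itemize}
\item In (2+1) dimensions with $M=0$, Eq.~(\ref{E:match}) is solved by
$b=\sqrt a$, for every scale factor. Then $t$ is cosmic time, $\kappa=a^{-2}$ and
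$\phi=z\theta$.

\item In (3+1) dimensions $R=6(a''/a-1)/a^2$. With $M^2=\zeta R$,
Eq.~(\ref{E:match}) reads
\be
b''=\left[\frac14+\left(\frac16-\zeta\right)a^2R\right]b .
\label{E:match3}
\ee
If $R\ge0$ and $\zeta\le1/6$, the bracket is positive. The solution with $b=1$ and
$b'=0$ at some instant is then convex, and stays at least $1$ throughout the
history. By the Einstein equations, $R\ge0$ for any mixture of radiation, dust and
a positive cosmological constant.
\end{itemize}
For any other $a$ and $M$, the solution of (\ref{E:match}) with these initial data
is still positive on an interval around the chosen instant. In summary:

\medskip\noindent\textbf{Result 1.} \emph{With a uniform Feshbach ramp, the static
profile $n\propto z^2$ reproduces a scalar field in an open FRW universe on any
interval where (\ref{E:match}) has a positive solution. For a massless minimally
coupled field this includes the entire history of every open universe in (2+1)
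dimensions, and of every open universe with $R\ge0$ in (3+1) dimensions.}
\medskip

The acoustic metric itself is only conformal to $G$. The conformal factor is
absorbed into $F$ and leaves nothing behind.

\section{Closed universes, and uniqueness}

Could a different background give a closed universe? We first consider synchronous
models, with no assumption on the flow, and then allow arbitrary coordinates.

\subsection{Synchronous models}

Matching the derivative terms of the two actions makes the acoustic metric
conformal to $G$. The fluid worldlines are normal to the laboratory slices in the
acoustic metric, so in a synchronous model they are the comoving worldlines of
the FRW universe. The flow therefore preserves angles and has no shear. Being also
irrotational, it obeys $\partial_iv_j=\mathcal H\delta_{ij}$. Symmetry of second
derivatives gives $\partial_k\mathcal H\,\delta_{ij}=
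\partial_i\mathcal H\,\delta_{kj}$, so $\nabla\mathcal H=0$. Thus the flow is
isotropic and (\ref{E:normal}) applies.

The conformal factor relating $-\d\eta^2+\gamma$ to the product metric in
(\ref{E:frw}) depends only on time, by its temporal component, and only on
position, by its spatial components. It is therefore a constant, which we scale to
one. Hence $\gamma=\gamma_K$ and $P(\vec X)-b''/b=W(\eta)$, so $P$ is constant.

For $d=2$, Eqs.~(\ref{E:P}) and (\ref{E:K}) give $\nabla^2u=P/u$ and
$|\nabla u|^2=P-K$. If $P=K$ then $u$ is constant and $K=0$. Otherwise the Hessian
of $u$ annihilates the nonzero vector $\nabla u$, so its squared norm is
$(\nabla^2u)^2$. Consequently
\be
0=\tfrac12\nabla^2|\nabla u|^2
=(\nabla^2u)^2+\nabla u\cdot\nabla\nabla^2u
=\frac{P^2-P(P-K)}{u^2}=\frac{PK}{u^2}.
\ee
So $K\neq0$ forces $P=0$. The Hessian then vanishes, $u$ is affine, and $K<0$.

For $d=3$, the trace-free Ricci tensor of $\gamma$ is the trace-free part of
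$\partial_i\partial_ju/u$. Constant curvature therefore means
\be
u=u_0+\vec\alpha\cdot\vec X+\epsilon\vec X^2,\qquad
|\nabla u|^2=4\epsilon u-K,\qquad P=6\epsilon u+\tfrac34K .
\label{E:quadratic}
\ee
Constancy of $P$ gives $\epsilon=0$, and so $K=-\vec\alpha^2\le0$.

\subsection{Arbitrary coordinates}

Now let $d=3$, let the flow be isotropic, and drop the assumption of synchronism.
The metric $\hat g=-\d\eta^2+\gamma$ is conformal to $G$, so its Weyl tensor
vanishes. The electric part of that tensor is proportional to the trace-free Ricci
tensor of $\gamma$. Hence (\ref{E:quadratic}) still holds, with $K$ now denoting
the curvature of $\gamma$.

Subtract the conformal coupling $\hat R/6=K$ from the potential in
(\ref{E:normal}), leaving
\be
\Phi=P-\frac{b''}b-K=p+Y(\eta),\qquad p=6\epsilon u,\qquad
Y=-\frac K4-\frac{b''}{b}.
\ee
If $G=\Omega^2\hat g$, the derivative terms force $\chi=\Omega\phi$. Conformal
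covariance of $\Box-R/6$ then gives
\be
\Phi\,\hat g=(M^2-R/6)\,G .
\label{E:invariant}
\ee
The factor on the right depends only on cosmic time. So wherever $\Phi\ne0$, the
metric $\tilde g=|\Phi|\hat g$ is itself FRW, with the same slices as $G$. Its
Ricci tensor must have the form $\lambda_1\hat g+\lambda_2Z\otimes Z$ with $Z$
timelike.

Suppose $\epsilon\neq0$, and work on an open set where $\Phi\neq0$ and
$\d p\neq0$. Write $\simeq$ for equality up to a multiple of $\hat g$. With
$f=|\Phi|^{-1/2}$, the conformal transformation law of the Ricci tensor is
\be
\tfrac12\widetilde{\rm Ric}\simeq K\,\d\eta^2+\frac{\hat\nabla\hat\nabla f}f
=K\,\d\eta^2+\frac{3\,\d\Phi^2}{4\Phi^2}
-\frac{\hat\nabla\hat\nabla\Phi}{2\Phi}.
\ee
The Hessian of $u$ in the metric $\gamma$ has components
$\partial_i\partial_ju+(2\partial_iu\,\partial_ju-\delta_{ij}|\nabla u|^2)/u$.
Using (\ref{E:quadratic}),
\be
\hat\nabla\hat\nabla\Phi=Y''\d\eta^2+\frac{2\,\d p^2}p
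+\left(Kp-\frac{p^2}3\right)\gamma .
\ee
Since $\gamma\simeq\d\eta^2$, we find
$\frac12\widetilde{\rm Ric}\simeq T=T_1\d\eta^2+2T_2\,\d\eta\,\d p+T_3\,\d p^2$,
where
\be
T_1=K+\frac{3Y'^2}{4\Phi^2}-\frac{Y''+Kp-p^2/3}{2\Phi},\qquad
T_2=\frac{3Y'}{4\Phi^2},\qquad
T_3=\frac3{4\Phi^2}-\frac1{p\Phi}.
\ee
Thus $T=\lambda_3\hat g+\frac12\lambda_2Z\otimes Z$ for some $\lambda_3$. Now $T$
annihilates any spatial vector orthogonal to $\nabla p$. Such a vector is not
parallel to $Z$, so $\lambda_3=0$. Then $T$ has rank at most one, and
\be
T_1T_3=T_2^2 .
\ee
At fixed $\eta$ both sides are rational functions of $p$. They agree on an
interval, and so agree identically. But as $p\to\infty$,
\be
T_1T_3\sim\frac p6\left(-\frac1{4p^2}\right)=-\frac1{24p},
\qquad T_2^2=O(p^{-4}).
\ee
This contradiction shows that $\epsilon=0$.

So $u$ is affine, $\Phi$ depends only on $\eta$, and $\tilde g$ is a flat or open
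FRW metric. Suppose that $G$ is closed. Where the trace-free Ricci tensor of
$\tilde g$ is nonzero it singles out $Z$, hence the slices, hence the sign of their
curvature. It must therefore vanish. Having constant curvature and closed slices,
$\tilde g$ is de~Sitter space.

Call a field theory \emph{degenerate} if the tensor (\ref{E:invariant}) is, up to
sign, a de~Sitter metric wherever it is nonzero. This happens for a conformal field,
and for a field of constant mass in de~Sitter space. In both examples the field
equation can equally be written on flat slices. We have proved:

\medskip\noindent\textbf{Result 2.} \emph{Let the coupling be spatially uniform.}

\emph{(i) For $d=2$ or $3$, and any irrotational flow, there is no synchronous
model of a closed universe. Every synchronous model of an open universe has an
isotropic flow and a density proportional to the squared distance from a plane (a
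line if $d=2$), and obeys (\ref{E:match}).}

\emph{(ii) For $d=3$, an isotropic flow reproduces an FRW field theory, in any
coordinates, only if its density is uniform or has this parabolic form. It
reproduces no closed universe, apart from degenerate theories.}
\medskip

The uniformity of $\kappa$ cannot be dropped. Take a static medium with
\be
n=u^{2-d},\qquad \kappa=a^{-2(d-1)}u^d,\qquad u=1+K\vec x^2/4,\qquad
\d t=a^{d-1}\d\eta .
\ee
Then (\ref{E:acoustic}) is directly the action
$\frac m2\int\d\eta\,\d V_K\,a^{d-1}[\theta'^2-|\nabla\theta|^2_{\gamma_K}]$ of a
massless field, for either sign of $K$. A fixed spatial profile in the coupling is
thus enough to reach closed universes.

\section{Suitable physical mechanism: a hard wall and a Feshbach resonance}

The parabolic profile is easy to hold in place. Put a hard wall at $z=0$, and
consider the Gross--Pitaevskii equation
\be
i\hbar\,\partial_t\psi=\left(-\frac{\hbar^2}{2m}\nabla^2+V
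+m\kappa(t)|\psi|^2\right)\psi,\qquad V=-m\kappa(t)z^2 .
\ee
The function $\psi=z$ is an exact solution for every ramp. It is harmonic and
vanishes on the wall, so no Thomas--Fermi approximation is involved. In ordinary
units $c_s=\Gamma(t)z$, and $V=-m\Gamma^2z^2$ is an inverted harmonic potential
ramped together with the scattering length.

Quantum pressure does affect the fluctuations, and we now bound its effect. Let
$\nu$ be the density fluctuation and $h=\hbar/2m$. The full linearized equations
are
\be
\dot\nu=L\theta,\qquad \dot\theta=-(\kappa+h^2Q)\,\nu,\qquad
L=-\nabla\cdot z^2\nabla=z(-\nabla^2)z,\qquad Q=z^{-1}(-\nabla^2)z^{-1}.
\label{E:bdg}
\ee
The hard wall corresponds to the Friedrichs extensions of $L$ and $Q$. The acoustic
theory is the case $h=0$. Hardy's inequality gives $L\ge1/4$, and $Q\geq 0$.

For $U=(\theta,\nu)$ define the energy norm
\be
\|U\|_h^2=\langle\theta,L\theta\rangle+\kappa\langle\nu,\nu\rangle
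+h^2\langle\nu,Q\nu\rangle ,
\ee
where the brackets refer to $L^2(\d^dx)$. Eliminating $\theta$ gives
$L^{-1}\ddot\nu+(\kappa+h^2Q)\nu=0$. This is a second-order equation with a
coercive form that has a fixed domain and is $C^1$ in time. Such equations have
unique finite-energy solutions, which obey the energy identity~\cite{LM}.

Fix a smooth ramp on $0\le t\le t_f$, and smooth data of compact support in $z>0$
at some time $t_1$. Let $U_h$ and $U_0=(\theta_0,\nu_0)$ be the full and acoustic
solutions with these data. Because $U_0$ solves a wave equation on the complete
space $\gamma$, it remains smooth and compactly supported. The difference
$\tilde U=U_h-U_0$ obeys (\ref{E:bdg}) with a source $-h^2Q\nu_0$ in the second
equation. Therefore
\be
\frac{\d}{\d t}\|\tilde U\|_h^2=\dot\kappa\langle\tilde\nu,\tilde\nu\rangle
-2h^2\langle z\nabla\tilde\theta,z\nabla Q\nu_0\rangle .
\ee
The Cauchy--Schwarz and Gronwall inequalities give, in either direction of time,
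\be
\|U_h(t)-U_0(t)\|_h\le h^2
\exp\left(\frac12\int_0^{t_f}\frac{|\dot\kappa|}{\kappa}\,\d t'\right)
\left|\int_{t_1}^t\|z\nabla Q\nu_0\|_{L^2}\,\d t'\right| .
\label{E:bound}
\ee

Under $\vec x\to z_*\vec x$ the operator $L$ is unchanged, while $Q$ scales as
$z_*^{-4}$. For observations at a distance $z_*$ from the wall, $h$ thus enters only
through
\be
\delta=\frac{\hbar}{m\,\Gamma(0)\,z_*^2},
\ee
which is the initial healing length $\hbar/mc_s$ divided by $z_*$. Taking $h\to0$
is the same as dilating the observation region away from the wall, in a fixed
condensate. The relative error (\ref{E:bound}) falls as
$\delta^2\propto z_*^{-4}$.

As an estimate, take $^{39}$K, for which $\hbar/m\approx1.6\,\mu{\rm m}^2/$ms, and
$\Gamma=0.1\,{\rm ms}^{-1}$. The slab $15\,\mu{\rm m}<z<45\,\mu$m is about one
curvature radius thick. Across it $c_s$ runs from $1.5$ to $4.5\,\mu$m/ms, and
$\delta$ from $0.07$ to $0.008$. These speeds and sizes are comparable to those
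of~\cite{Viermann}. The time scale $1/\Gamma$ is far above the microsecond limit
on Feshbach ramps estimated in~\cite{BLV}.

\section{Analogue cosmological particle creation}

The spectrum of $-\Delta_\gamma$ on hyperbolic space is $q^2+(d-1)^2/4$ with
$q\ge0$. In both dimensions the acoustic modes therefore obey
\be
\chi_q''+\left(q^2+\frac14-\frac{b''}b\right)\chi_q=0 .
\label{E:modes}
\ee
If the condensate starts in its ground state with $b$ constant, then initially
$\chi_q=e^{-i\omega\eta}/\sqrt{2\omega}$, where $\omega=\sqrt{q^2+1/4}$. The state
is homogeneous and isotropic at all later times.

For $d=3$ we have $\nu=-\dot\theta/\kappa=-z^{-3/2}(b\chi'-b'\chi)$. The standard
mode sum on hyperbolic space gives the equal-time correlation
\be
\langle\nu(\vec x)\nu(\vec y)\rangle=\frac{\hbar}{m\,(z_xz_y)^{3/2}}
\int_0^\infty\frac{q\sin q\varrho}{2\pi^2\sinh\varrho}\,
|b\chi_q'-b'\chi_q|^2\,\d q,
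\qquad \cosh\varrho=1+\frac{|\vec x-\vec y|^2}{2z_xz_y}.
\label{E:corr}
\ee
After multiplication by $(z_xz_y)^{3/2}$, the correlations of all pairs of points
must fall on a single curve in $\varrho$. This tests the hyperbolic geometry
directly.

The inflationary solution of~\cite{BLV} has an elementary open counterpart. Open
de~Sitter space has $a=-1/(H\sinh\eta)$ with $\eta<0$. For $\zeta=0$,
Eq.~(\ref{E:match3}) becomes $b''/b=1/4+2/\sinh^2\eta$. With $s=e^\eta$, a positive
solution and its laboratory time are
\be
b=\frac{\sqrt s\,(3+s^2)}{1-s^2},\qquad t=\frac{s\,(9-s^2)}{1-s^2}.
\label{E:inflation}
\ee
So $c_s/z=b^{-2}$ falls as $1/t$ while curvature dominates. At late times it falls
as $4/t^2$, which is the power law found in~\cite{BLV}. The modes of the conformal
vacuum are
\be
\chi_q=\frac{e^{-iq\eta}(\coth\eta+iq)}{\sqrt{2q(1+q^2)}},\qquad
\lim_{\eta\to0}\left|\frac{\chi_q}a\right|^2=\frac{H^2}{2q(1+q^2)},
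\ee
which is the known spectrum of open inflation~\cite{Lyth,Ratra}.

This vacuum differs from the ground state of the condensate, but it can be
prepared to good accuracy. The ramp $b=1+e^{\eta/2}$ starts from a stationary
condensate. It ends with $b\propto e^{\eta/2}$, which is how (\ref{E:inflation})
begins. It has $b''/b=[1+\tanh(\eta/4)]/8$, a step whose Bogoliubov coefficients
are known~\cite{BD}. The occupation number left over, relative to the conformal
vacuum, is
\be
|\beta_q|^2=\frac{\sinh^2 2\pi(\omega-q)}{\sinh4\pi\omega\;\sinh4\pi q}
<\frac1{e^{8\pi q}-1}.
\ee

It remains to check that the quantum predictions survive when $h\neq0$. The
fields obey $[\hat\nu(\vec x),\hat\theta(\vec y)]=i(\hbar/m)\delta(\vec x-\vec y)$.
For any solution $U$ of (\ref{E:bdg}), the operator
\be
O_U=\int\left(\theta\,\hat\nu-\nu\,\hat\theta\right)\d^dx
\ee
is independent of time. Every field smeared at time $t_1$ has this form, with the
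test functions as data at $t_1$. We evaluate it at $t=0$, in the ground state for
$\kappa_0=\kappa(0)$.

Let $A_h$ generate (\ref{E:bdg}) with $\kappa$ frozen at $\kappa_0$. It is
skew-adjoint in the energy norm. Since $L\ge1/4$ and $\kappa_0+h^2Q\ge\kappa_0$, we
have $|A_h|\ge\sqrt{\kappa_0}/2$. Summing the zero-point fluctuations of the normal
modes gives
\be
\frac m\hbar\langle O_U^2\rangle=\frac12\left(U,|A_h|^{-1}U\right)_h
=\frac1\pi\int_0^\infty\|(\lambda-A_h)^{-1}U\|_h^2\,\d\lambda
\le\frac{\|U\|_h^2}{\sqrt{\kappa_0}},
\label{E:variance}
\ee
where $U$ is taken at $t=0$. By this inequality and (\ref{E:bound}), replacing
$U_h(0)$ by $U_0(0)$ changes the square root of the left side by $O(h^2)$. So we
may take $U$ to be smooth, compactly supported and independent of $h$. Then
\be
\|(\lambda-A_h)^{-1}U\|_h^2=\int_0^\infty\!\!\int_0^\infty
e^{-\lambda(\tau+\tau')}\left(e^{\tau A_h}U,e^{\tau'A_h}U\right)_h
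\d\tau\,\d\tau' .
\ee
Apply (\ref{E:bound}) with constant $\kappa$. It shows that the inner product tends
to its acoustic value as $h\to0$, for each $\tau$ and $\tau'$. The inner product is
bounded by $\|U\|_h^2$, and the left side by
$\|U\|_h^2/(\lambda^2+\kappa_0/4)$. Two applications of dominated convergence now
show that (\ref{E:variance}) tends to its acoustic value.

Polarization gives the symmetrized two-point functions, at equal or unequal times.
The commutators are symplectic products of solutions, and converge by
(\ref{E:bound}). Since the state is Gaussian, these determine everything else.

\medskip\noindent\textbf{Result 3.} \emph{Start the condensate $\psi=z$ in its
Bogoliubov ground state, and apply any smooth positive ramp for a finite time. As
$\delta\to0$, all correlation functions of $\sqrt{m/\hbar}\,\hat\theta$ and
$\sqrt{m/\hbar}\,\hat\nu$, smeared with smooth functions of compact support,
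converge to those of the open FRW field theory with modes (\ref{E:modes}).
Commutators converge at the rate $\delta^2$.}

\section{Conclusions and Prospects}

There are three main conclusions:
\begin{itemize}
\item A uniform Feshbach ramp is not limited to flat universes. With a wall and an
inverted harmonic potential it reproduces open universes exactly at the acoustic
level, in (3+1) as well as (2+1) dimensions. In (2+1) dimensions the half-plane
removes the potential (\ref{E:residual}) left by the disk profile.

\item For synchronous models, and in (3+1) dimensions for both routes
of~\cite{BLV} in any coordinates, flat and open universes are all that uniform
control can give. A spatial profile in the coupling supplies the closed ones.

\item The background is an exact mean-field solution, and the cosmological
correlation functions are a controlled limit of the full Bogoliubov theory.
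\end{itemize}
Two questions remain. First, Result~2 does not cover sheared flows. Any FRW model
of that kind would have to move relative to the cosmic rest frame. Second,
Result~3 concerns linear fluctuations on the whole half-space. In a finite cloud
the acoustic propagator is unchanged until sound arrives from the outer boundary,
but the initial vacuum feels that boundary on large scales. Estimating this effect
for a particular trap is the natural next step towards an experiment on open
inflation.

\end{document}
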